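\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}\newcommand{\Gm}{\mathbb G_m}\newcommand{\bT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
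\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Loc}{Loc}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lead}{lead}\DeclareMathOperator{\nonab}{nonab}

\begin{document}

\title{Non-Abelianization is an Open Immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any reductive group $G$, Ionita and Morrissey associated to a basic spectral network a non-abelianization map from a moduli stack of abelian data on a cameral cover to the moduli stack of $G$-local systems. We prove that, once the Borel structures at the punctures are recorded, this map is a Poisson open immersion. This is a global form of the conjecture of Gaiotto, Moore and Neitzke that it is a local symplectomorphism.

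We then use the theorem to disprove the conjecture that a generic point of the Hitchin base has a basic WKB network. That conjecture fails for every simple group of rank at least two, on every surface with at least three punctures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gaiotto, Moore and Neitzke \cite{GMN} proposed to build coordinate charts on moduli spaces of local systems on a punctured Riemann surface $X$ by \emph{non-abelianization}. One starts with a rank one local system on a branched cover of $X$, pushes it forward, and reglues the result by unipotent automorphisms along a graph called a \emph{spectral network}. Ionita and Morrissey \cite{IM} made this precise for every reductive group $G$. Their main result is that a \emph{basic} spectral network defines a morphism of stacks
\[
\nonab:\cM\longrightarrow \Loc_G(X),
\]
where $\cM$ parametrizes certain local systems for the normalizer of a maximal torus, and is a $Z(G)$-gerbe over an algebraic torus.

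Two questions were left open in \cite{IM}. The first is whether this morphism is a chart. The second is whether a generic point of the Hitchin base gives rise to a basic network. In this paper we answer both.

\subsection{Non-abelianization}

The local system $\nonab(E)$ has a natural reduction to a Borel subgroup around each puncture \cite[\S5.3.3]{IM}. So $\nonab$ lifts to a morphism
\[
f:\cM\longrightarrow\cX,
\]
where $\cX$ is the stack of $G$-local systems with such reductions. The conjecture of \cite{GMN}, in the form stated in \cite[\S1.3]{IM}, is that on symplectic leaves $f$ is symplectic and is an isomorphism on tangent spaces. It is recorded there as open already for $SL(n)$ with $n>2$.

We work with \emph{admissible} networks (Definition \ref{def:network}). They include the basic abstract networks whose lines are compatible with Borel structures at the punctures. In particular they include the basic WKB networks satisfying condition R of \cite{IM}, which is the setting in which $f$ is constructed there.

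\begin{theorem}[Theorems \ref{thm:poisson} and \ref{thm:open}]\label{thm:A}
For every connected reductive group $G$ and every admissible network, $f:\cM\to\cX$ is an open immersion of stacks and a Poisson map. In particular it is a symplectic open immersion on each fiber of the boundary monodromy map.
\end{theorem}

No point of $\cM$ is excluded. Thus $f$ identifies the whole of $\cM$, with its automorphism groups, with a Zariski open substack of $\cX$.

The proof has two parts. We first construct a left inverse to the differential of $f$. The locus where it fails to be an inverse is the support of a complex of length two, and it lies in a subvariety whose codimension is the number of punctures. So it is empty, and $f$ is \'etale. We then show that $f$ has degree one without constructing an inverse, by comparing leading terms of regular functions on $\cM$ and on a fixed reference torus in $\cX$. The comparison uses that $f$ is \'etale in every characteristic.

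\subsection{WKB networks}

It is conjectured in \cite[\S4.3]{IM} that the points of the Hitchin base $\cA$ which have a basic WKB network contain a dense open set. For $SL(2)$ this follows from \cite{BS}.

\begin{theorem}[Proposition \ref{prop:generic} and Theorem \ref{thm:wild}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $a\in\cA$ have a smooth cameral cover, unramified over the punctures. For all but countably many $\theta$, the WKB network of $e^{i\theta}a$ is admissible as soon as it has finitely many lines outside small discs around the punctures.
\item Let $\fg$ be simple of rank at least two. Then $\cA$ contains a non-empty open set in which no point satisfying condition R has an admissible WKB network. Hence the conjecture of \cite[\S4.3]{IM} is false.
\end{enumerate}
\end{theorem}

By (1), at a generic phase the only hypothesis needed in Theorem \ref{thm:A} is finiteness. By (1) and (2) together, it is finiteness which fails on an open set. We prove nothing here about non-abelianization along infinite networks, and we do not decide whether the charts of Theorem \ref{thm:A} are cluster charts.

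\subsection{Earlier work}

In rank one, non-abelianization is understood through Fock--Goncharov coordinates \cite{GMNwkb,HN,DV}, as it is for the special $SL(n)$ networks of \cite{GMNsnakes}. For $GL(n)$ there are physical arguments for the local statement in \cite[\S10]{GMN}. The closest global result that we know in higher rank is the theorem of Jin and Treumann \cite{JT}, which embeds local systems on an exact Lagrangian into constructible sheaves. It concerns $GL(n)$, and spectral curves are in general not exact. For general $G$, the local statement appears as a conjecture in \cite[Chapter 25]{survey}.

Kuwagaki \cite{Ku} and Casals--Nho \cite{CN} construct possibly infinite $GL(n)$ networks, filtered by mass, at a dense set of phases. Horn and M\"oller \cite{HM} treat dense $SL(2)$ networks on closed surfaces. Kidwai and Tahar \cite{KT} prove density for a cubic differential with three double poles, which is one of the points that we perturb in Section \ref{sec:wild}. The wild wall crossing of \cite{wild} already suggests Theorem \ref{thm:B}(2).

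Several of our tools are borrowed. The reference torus is modelled on Fock--Goncharov \cite{FG}. Leading terms of spin networks were used by Manon \cite{Ma}, and those of minors in Bott--Samelson coordinates by Knutson \cite{Kn}. The use of valuations along which a volume form has a logarithmic pole comes from the log Calabi--Yau viewpoint of \cite{GHK}. The computation of the Goldman form from jumps along a graph is in the spirit of \cite{BK}.

\subsection{Outline}

Section \ref{sec:moduli} defines the networks, the stacks and the map. Section \ref{sec:diff} proves that $f$ is \'etale and Poisson, and Section \ref{sec:degree} that it is an open immersion. Section \ref{sec:wkb} treats WKB networks.

\subsection{Conventions and Notation}

\begin{itemize}
\item $G$ is a connected reductive group, with maximal torus $T$, normalizer $N$, Weyl group $W$, roots $\Phi$ and opposite Borel subgroups $B_\pm\supset T$. We write $\fb$ for the Lie algebra of $B_+$ and $\fn$ for its nilradical. These groups are defined over $\Z$, and we work over $\C$ unless we say otherwise.
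\item $x_\alpha:\mathbb G_a\to U_\alpha$ are the root subgroups. The components of $x\in\fg$ are $x_\ft$ and $x^\alpha\in\fg_\alpha$. The set $\N$ contains $0$.
\item $X=X^c\setminus D$, where $X^c$ is compact and connected and $D$ is reduced. As throughout \cite{IM}, we assume that $k:=\deg D>2$. The compact surface $S$ is obtained from $X^c$ by removing an open disc around each $d\in D$. Its boundary circles are $\partial_d$.
\item $\cA=\Gamma(X^c,\ft_{K(D)}/\!/W)$ is the Hitchin base. All cameral covers $\tilde X^c\to X^c$ carrying networks are smooth and unramified over $D$. The branch locus is $P\subset S$, and $\tilde S\to S\setminus P$ is the associated $W$-bundle.
\end{itemize}

The discriminant is a section of $K(D)^{|\Phi|}$ with simple zeros, so
\begin{equation}\label{eq:P}
|P|=-\chi(S)\,|\Phi|.
\end{equation}
Since $\deg K(D)>0$, every root vanishes somewhere on every component of the cameral cover. So every reflection occurs as a local monodromy, and the monodromy group of $\tilde S$ is $W$.

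\section{Spectral Networks and Moduli Spaces}\label{sec:moduli}

In this section we recall the construction of \cite{IM}, in slightly greater generality.

\subsection{Admissible networks}

A \emph{label} is a locally constant section of $\tilde S\times_W\Phi$. We regard it as a root by choosing a sheet of $\tilde S$.

\begin{definition}\label{def:network}
An \textbf{admissible network} is a finite directed graph $\cW\subset S$ with labelled edges, together with a positive system of labels $\Phi_d^+$ along each $\partial_d$. Its vertices are of three kinds.
\begin{enumerate}
\item Each $p\in P$ is a vertex with three edges, all outgoing. On continuing a sheet once around $p$ they are labelled $\alpha,-\alpha,\alpha$, where $s_\alpha$ is the monodromy.
\item At a \textbf{joint}, the incoming labels lie in a positive system. If $C$ is the set of roots in their $\N$-span, there is exactly one outgoing edge for each $\beta\in C$.
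\item At an \textbf{end}, a single edge arrives at some $\partial_d$, and its label lies in $\Phi_d^+$. The graph meets $\partial S$ only at its ends.
\end{enumerate}
At a joint, an incoming edge labelled $\alpha$ \textbf{feeds} an outgoing edge labelled $\beta$ if $\beta-\alpha\in\N C$. We require that there be no cycle of edges each of which feeds the next.
\end{definition}

\begin{remark}
A basic abstract network \cite[\S\S4.1--4.2]{IM} has no oriented cycles at all. So it is admissible whenever the labels arriving at each $\partial_d$ lie in a positive system.
\end{remark}

\subsection{The abelian moduli stack}

Let $E$ be an $N$-local system on $S\setminus P$ with an isomorphism $E/T\cong\tilde S$. A \emph{Stokes factor} on an edge labelled $\alpha$ is a flat section, along the edge, of the root subgroup $U_\alpha$ of the automorphisms of $E\times_NG$. Given a Stokes factor on each edge, we cut $E\times_NG$ along $\cW$ and reglue it by these factors.

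\begin{definition}
The stack $\cM$ parametrizes such $E$, together with Stokes factors for which the reglued local system has trivial monodromy around all joints and branch points.
\end{definition}

\begin{lemma}\label{lem:M}
A point of $\cM$ is determined by $E$ and by one Stokes factor $x_{\alpha_p}(c_p)$ at each $p\in P$. We have $\cM=[Y/T]$, where $Y\cong T^{1-\chi(S)}\times\Gm^P$ and $T$ acts through a homomorphism $T\to Y$ with kernel $Z(G)$. If $G$ is adjoint, $\cM$ is a split torus over $\Z$.
\end{lemma}

\begin{proof}
By a computation in $SL(2)$, a product $x_\alpha(c)x_{-\alpha}(c')x_\alpha(c'')$ lies over $s_\alpha$ in $N$ exactly when $c''=c$ and $cc'=-1$. So $c_p\in\Gm$ determines the three factors at $p$ and the monodromy of $E$ around $p$.

At a joint the condition says that an ordered product in $U_C=\prod_{\beta\in C}U_\beta$ is trivial. Modulo the roots of height greater than $j$, the root subgroups of height $j$ are central. By induction on $j$, the outgoing factors are uniquely determined by the incoming ones, by polynomials over $\Z$ (cf.\ \cite[\S3.2]{IM}). By $T$-equivariance the polynomial for $\beta$ has weight $\beta$, so it only involves the edges which feed $\beta$. As feeding has no cycles, all factors are determined.

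Now choose a base point and a sheet over it. The group $\pi_1(S\setminus P)$ is free on $1-\chi(S)$ loops together with one loop around each $p$. The monodromies of $E$ along the former range over cosets $n_jT$, where $n_j\in N(\Z)$ lifts some $w_j\in W$. This gives $Y$. An element $t\in T$ acts trivially exactly when it is fixed by all $w_j$ and $\alpha_p(t)=1$ for all $p$. It is then fixed by the monodromy group $W$, and so it is killed by every root.
\end{proof}

\begin{warning}
The monodromy of $E$ around $p$ is, up to inversion, $\alpha^\vee(c_p)n_\alpha$ for a fixed lift $n_\alpha$ of $s_\alpha$. This is the $S$-monodromy condition of \cite[\S5.2]{IM}. If all coroots are injective, it determines $c_p$, and $\cM$ is the stack used there. Otherwise, for example for $PGL(2)$, it only determines $c_p$ up to sign, and the formula of \cite[\S5.3.1]{IM} depends on the square root chosen in it. In that case $\cM$ records these choices.
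\end{warning}

\subsection{The non-abelianization map}

Let $\cX$ be the stack of $G$-local systems on $S$ with a flat reduction to $B_+$ along $\partial S$. Then $\cX=[\Rep/G]$ for a closed subscheme $\Rep\subset G^{1-\chi(S)}\times(G/B_+)^k$. The monodromy along $\partial_d$, modulo the unipotent radical, gives a map $t_d:\cX\to T$.

\begin{construction}
Let $E\in\cM$, and let $V$ be the reglued local system on $S$. Over $\partial_d$ take the sheet on which $\Phi_d^+$ is the positive system of $B_+$. It reduces $E$ to $T$, and all Stokes factors on $\partial_d$ lie in $B_+$. So $V$ has a reduction to $B_+$ along $\partial_d$. This defines $f:\cM\to\cX$.
\end{construction}

The function $t_d\circ f$ is a boundary monodromy of $E$. On $Y$ it is a homomorphism followed by a translation.

\begin{lemma}\label{lem:ad}
The map $f$ for $G$ is the base change of the map $f$ for $G/Z(G)$.
\end{lemma}

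\begin{proof}
Suppose that the adjoint local system of $V\in\cX$ is identified with $f(\bar E)$. The Stokes factors of $\bar E$ lift uniquely to root subgroups of the automorphisms of $V$. Reglue $V$ by their inverses. The preimage of $\bar E$ in the result is an $N$-local system $E$ with $f(E)=V$. This inverts the natural map to the fiber product.
\end{proof}

\section{The Differential of Non-Abelianization}\label{sec:diff}

In this section we prove that $f$ is \'etale and Poisson. We work over an algebraically closed field $\Bbbk$, and assume that either $\Bbbk=\C$ or $G$ is adjoint. In both cases each root is non-zero as a linear form on $\ft$.

Fix $E\in\cM(\Bbbk)$ and put $V=f(E)$. We use the following sheaves on $S$.
\begin{itemize}
\item $\cB\supset\cN$ consist of the flat sections of $\ad V$ which lie in $\fb$, respectively $\fn$, along $\partial S$.
\item $\cT$ is $\tilde S\times_W\ft$ on $S\setminus P$, and has stalk $\ker\alpha_p\subset\ft$ at $p$. The subsheaf $\cT_0$ consists of the sections vanishing on $\partial S$.
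\end{itemize}
The groups $H^0(\cB)$, $H^1(\cB)$ and $H^2(\cB)$ are the infinitesimal automorphisms, first order deformations and obstructions of $V\in\cX$. First order deformations of the pair $(E,(c_p))$ are locally trivial, and their sheaf of automorphisms is $\cT$. So $df$ is a map $H^1(\cT)\to H^1(\cB)$.

\subsection{A left inverse}

Away from $\cW$ we have $V=E\times_NG$, so a section $x$ of $\ad V$ has components $x_\ft$ and $x^\gamma$. Across an edge $e$ labelled $\alpha$ it changes by $\Ad u$ with $u\in U_\alpha$. Hence the functional $\xi_e(x)=x^{-\alpha}$ is the same on both sides. If it vanishes, then $x_\ft$ is also the same on both sides.

\begin{definition}
The subsheaf $\cG\subset\cB$ consists of the sections $x$ with $\xi_e(x)=0$ along every edge $e$. We put $\cG_0=\cG\cap\cN$.
\end{definition}

\begin{lemma}\label{lem:stalks}
\leavevmode
\begin{enumerate}
\item At a joint, the functionals of the outgoing edges are linearly independent. The functional of an incoming edge is a linear combination of those of the edges it feeds.
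\item At $p\in P$ the three functionals are linearly independent. Their common kernel is given, in the sector between the edges labelled $\alpha$ and $-\alpha$, by $x^{\pm\alpha}=0$ and $\alpha(x_\ft)=0$.
\item At an end the functional vanishes on $\fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Trivialize $V$ near the joint using one sector. The functional $\xi_\beta:x\mapsto x^{-\beta}$ has weight $\beta$ in $\fg^*$. An edge labelled $\beta$ has functional $u\xi_\beta$ for some $u\in U_C$. An element of $\beta+\N C$ is non-zero, and it lies in $C$ if it is a root. So $u\xi_\beta$ is $\xi_\beta$ plus a combination of the $\xi_\gamma$ with $\gamma\in C$ and $0\ne\gamma-\beta\in\N C$. Both claims follow by triangularity.

(2) In this sector two of the functionals are $x^{-\alpha}$ and $x^\alpha$. On their kernel, the third is a non-zero multiple of $\alpha(x_\ft)$, because the Stokes factors at $p$ are non-trivial.

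(3) The label is positive.
\end{proof}

\begin{proposition}\label{prop:qis}
The inclusions $\cG\subset\cB$ and $\cG_0\subset\cN$ induce isomorphisms on cohomology.
\end{proposition}

\begin{proof}
Both have the same quotient $\cQ$, which is supported on $\cW$. Its stalk $\cQ_e$ on an edge is a line. By Lemma \ref{lem:stalks}, its stalk at a vertex is the sum of the $\cQ_e$ over the outgoing edges. So the cellular cochain complex of $\cQ$ is
\[
\bigoplus_e\cQ_e\xrightarrow{\ 1-F\ }\bigoplus_e\cQ_e ,
\]
where the component of $F$ from $\cQ_{e'}$ to $\cQ_e$ vanishes unless $e$ feeds $e'$. Thus $F$ is nilpotent and $\cQ$ is acyclic.
\end{proof}

The rule $x\mapsto x_\ft$ defines morphisms of sheaves $\cG\to\cT$ and $\cG_0\to\cT_0$. They are surjective. Indeed, near a joint a section which lies in $\ft$ in one sector lies in $\ft+\sum_{\beta\in C}\fg_\beta$ in all sectors. Edges and ends are similar, and at $p$ the Stokes factors fix $\ker\alpha_p$. Using Proposition \ref{prop:qis} we obtain maps
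\[
r:H^*(\cB)\to H^*(\cT),\qquad r_0:H^*(\cN)\to H^*(\cT_0).
\]

\begin{proposition}\label{prop:left}
On $H^1(\cT)$ we have $r\circ df=\mathrm{id}$.
\end{proposition}

\begin{proof}
Let $E'$ be a deformation of $E$ over $\Bbbk[\epsilon]$. Let $\cP^{ab}$ be the $\cT$-torsor of local trivializations of $E'$ which respect the $c_p$. Let $\cP$ be the $\cB$-torsor of local trivializations of $f(E')$. A local section $s$ of $\cP^{ab}$ induces a section of $\cP$ away from $\cW$, which we also call $s$. It need not respect the Stokes factors far from $P$, so it has jumps. However:
\begin{equation}\label{eq:jump}
\text{across an edge labelled $\alpha$, the jump of $s$ lies in $\fg_\alpha$,}
\end{equation}
and near $P$ there is no jump.

Let $\cP'\subset\cP$ consist of the sections $\varphi$ with $(\varphi-s)^{-\alpha}=0$ along each edge labelled $\alpha$. This depends neither on $s$ nor, by \eqref{eq:jump}, on the side of the edge. The sheaf $\cP'$ has sections near every point. For example, near a joint extend $s$ from one sector; in the other sectors the extension differs from $s$ by elements of $\sum_{\beta\in C}\fg_\beta$. The same argument applies at edges and ends. So $\cP'$ is a $\cG$-torsor which induces $\cP$.

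By \eqref{eq:jump}, the rule $\varphi\mapsto s+(\varphi-s)_\ft$ gives the same section of $\cP^{ab}$ on both sides of an edge. It defines a map $\cP'\to\cP^{ab}$ which is equivariant for $\cG\to\cT$. Hence $r[\cP]=[\cP^{ab}]$.
\end{proof}

\subsection{\'Etaleness}

Let $\cK$ be the kernel of $\cG\to\cT$, which is also the kernel of $\cG_0\to\cT_0$. We call a puncture $d$ \emph{resonant} if $\alpha(t_d)=1$ for some root $\alpha$.

\begin{lemma}\label{lem:codim}
For any choice of roots $\alpha_d$, the $k$ characters $\alpha_d(t_d)$ of $Y$ are linearly independent. So the locus where every puncture is resonant has codimension at least $k$ in $Y_\Bbbk$.
\end{lemma}

\begin{proof}
The first claim concerns character lattices, so we may take $\Bbbk=\C$ and $G$ adjoint. The differential of $(t_d)_d$ is $H^1(\cT)\to\bigoplus_dH^1(\partial_d,\ft)$. Its cokernel embeds in $H^2(\cT_0)$. This is the space of coinvariants of $W$ on $\ft$, which is zero.
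\end{proof}

\begin{proposition}\label{prop:K}
For every $E\in\cM(\Bbbk)$ we have $H^*(\cK)=0$. Hence $r$ and $r_0$ are isomorphisms.
\end{proposition}

\begin{proof}
Suppose first that some puncture $d$ is not resonant. Then the monodromy $\gamma_d$ has no eigenvalue $1$ on $\fn$ or on $\fg/\fb$. Since $\cK\subset\cN$, we get $H^0(\cK)=0$. The group $H^2(\cB)$ is the quotient of the coinvariants $H^2(S,\partial S;\ad V)$ by the images of the boundary subalgebras $\fb$. It vanishes because $\fg=\fb+(\gamma_d-1)\fg$. By Proposition \ref{prop:left} the map $H^1(\cG)\to H^1(\cT)$ is onto, so $H^2(\cK)$ embeds in $H^2(\cG)=H^2(\cB)=0$. Finally, by \eqref{eq:P},
\[
\chi(\cK)=\chi(\cB)-\chi(\cT)=\chi(S)\dim\fg-\big(\chi(S)\dim\ft-|P|\big)=0 .
\]
So $H^1(\cK)=0$ as well.

Now choose a regular cell decomposition of $S$ with $\cW$ and $\partial S$ as subcomplexes. As $E$ varies, the stalks of $\cK$ form vector bundles on $Y_\Bbbk$, by Lemma \ref{lem:stalks}. So $H^*(\cK)$ is computed by the fibers of a complex of vector bundles $K^0\to K^1\to K^2$. By the first paragraph and Lemma \ref{lem:codim}, this complex is exact outside a closed set of codimension at least $k\ge3$.

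Suppose that it is not exact, and localize at a generic point of the support of its cohomology. We get a complex of free modules of length two, with cohomology of finite length, over a regular local ring of dimension at least three. By the acyclicity lemma \cite{PS} it is a free resolution of its last cohomology module. That module is non-zero, has depth zero and has projective dimension at most two. This contradicts the Auslander--Buchsbaum formula. So the complex is exact, and hence so are all its fibers.
\end{proof}

\begin{theorem}\label{thm:etale}
The map $f$ is \'etale over $\Bbbk$, and its image lies in the smooth locus of $\cX$.
\end{theorem}

\begin{proof}
The pair $(S,P)$ retracts onto a graph containing $P$, so $H^2(\cT)=0$. By Proposition \ref{prop:K} we get $H^2(\cB)=0$, and $H^0(\cB)\cong H^0(\cT)$ is the Lie algebra of the center. By Proposition \ref{prop:left}, $df=r^{-1}$ is an isomorphism on $H^1$.
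\end{proof}

\subsection{The Poisson structure}

Let $\Bbbk=\C$, and fix a non-degenerate invariant symmetric form $(\ ,\ )$ on $\fg$. By Poincar\'e duality, $H^1(\cN)$ is dual to $H^1(\cB)$, and $H^1(\cT_0)$ is dual to $H^1(\cT)$. The Atiyah--Bott--Goldman Poisson bivectors of $\cX$ and $\cM$ are the maps
\[
\iota:H^1(\cN)\to H^1(\cB),\qquad \iota_{ab}:H^1(\cT_0)\to H^1(\cT)
\]
induced by the inclusions. Their images are the kernels of the differential of $(t_d)_d$, and carry the symplectic forms of the leaves. The bivector $\iota_{ab}$ does not depend on $E$, so it is invariant under translation.

\begin{theorem}\label{thm:poisson}
The transpose of $df$ is $r_0$, and $f$ is Poisson.
\end{theorem}

\begin{proof}
We may assume that the edges are smooth, with distinct tangent directions at the vertices. Let $c\in H^1(\cT)$ and $y\in H^1(\cN)=H^1(\cG_0)$. Represent $y$ by a closed $1$-form $\eta$ with coefficients in $\cG_0$. Then $\eta^{-\alpha}=0$ near each edge labelled $\alpha$, the values of $\eta$ lie in $\fn$ near $\partial S$, and $\eta_\ft$ represents $r_0(y)$.

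Let $\cP^{ab}$ and $\cP$ be the torsors associated to $c$ in the proof of Proposition \ref{prop:left}. Choose global smooth sections $s$ and $\varphi$ of the torsors which they induce under $\cT\otimes C^\infty$ and $\cB\otimes C^\infty$. Then $ds$ represents $c$ and $d\varphi$ represents $df(c)$. On $S\setminus\cW$ we regard $s$ as a smooth section of the second torsor. Property \eqref{eq:jump} still holds, since $\Ad(u)\tau-\tau\in\fg_\alpha$ for $\tau\in\ft$ and $u\in U_\alpha$. Stokes' theorem on the components of $S\setminus\cW$ gives
\[
\int_S(d\varphi\wedge\eta)-\int_S(ds\wedge\eta)
=\sum_e\pm\int_e(\text{jump of }s,\ \eta)+\int_{\partial S}(\varphi-s,\ \eta).
\]
The edge terms vanish because $\fg_\alpha$ pairs only with $\fg_{-\alpha}$. The last term vanishes because $(\fb,\fn)=0$. Since $ds$ has values in $\ft$, we get $\langle df(c),y\rangle=\langle c,r_0(y)\rangle$.

By construction $r\iota=\iota_{ab}r_0$. Hence $\iota=df\circ\iota_{ab}\circ df^{\,t}$.
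\end{proof}

\section{The Degree of Non-Abelianization}\label{sec:degree}

In this section we show that $f$ is an open immersion. We first give a criterion for a map between tori to be birational. We then construct a torus $\bT\subset\cX$ and check the criterion for $\cM\dashrightarrow\bT$.

\subsection{Maps between tori}

For a split torus $M$ let $\Omega_M$ be the wedge product of $d\log$ of a basis of characters. Given a total order on the character group, we write $\lead H$ for the largest exponent occurring in a Laurent polynomial $H$.

\begin{lemma}\label{lem:tori}
Let $\phi:M\dashrightarrow\bT$ be a dominant rational map between complex tori of the same dimension, and let $\Lambda$ be the character lattice of $\bT$. Suppose that $\phi^*(b\,y^\mu\,\Omega_\bT)=\Omega_M$, with $b\in\C^\times$ and $\mu\in\Lambda$.
\begin{enumerate}
\item We have $\mu=0$.
\item Suppose that $b=\pm1$. Suppose also that, for some total order on $\Lambda$, every element of $\Lambda$ is $\lead H$ for some $H\in\C[\bT]$ with $\phi^*H\in\C[M]$. Then $\phi$ is birational.
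\end{enumerate}
\end{lemma}

\begin{proof}
Fix a total order on $\Lambda$. Let $\cH$ be the field of Hahn series $\sum c_\lambda y^\lambda$, with $\lambda\in\Lambda\otimes\Q$, in which every non-empty subset of the support has a largest element. It contains $\C(\bT)$ and is algebraically closed \cite{Mac}. So the degree of $\phi$ is the number of embeddings $\sigma:\C(M)\to\cH$ over $\C(\bT)$.

Let $x_i$ and $y_j$ be bases of characters of $M$ and $\bT$. The derivations $\theta_j=y_j\partial/\partial y_j$ act termwise on $\cH$. They extend uniquely to $\C(M)$, so they commute with $\sigma$. The hypothesis therefore reads
\begin{equation}\label{eq:jac}
\det\big(\theta_j\sigma(x_i)/\sigma(x_i)\big)=b\,y^\mu .
\end{equation}
For $0\neq h\in\cH$, the series $\theta_jh/h$ is the $j$th coordinate of $\lead h$ plus terms with negative exponents. So $\mu\le0$. The opposite order gives $\mu\ge0$, which proves (1).

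For (2) put $\ell_\sigma(m)=\lead\sigma(x^m)$. The constant term of \eqref{eq:jac} shows that the homomorphism $\ell_\sigma$ has determinant $\pm1$. In particular it is injective. So if $\phi^*H=\sum c_mx^m$, there is no cancellation between leading terms, and
\begin{equation}\label{eq:max}
\lead H=\max\{\ell_\sigma(m): c_m\ne0\}.
\end{equation}
Hence the image of $\ell_\sigma$ contains $\Lambda$. As the determinant is $\pm1$, it equals $\Lambda$. Thus for each $m$ there is $H_m$ such that $\phi^*H_m$ is a Laurent polynomial whose $\ell_\sigma$-largest monomial is $x^m$.

Let $\sigma'$ be another embedding. Applying \eqref{eq:max} to $\sigma'$ and $H_m$ gives $\ell_{\sigma'}(m)\le\ell_\sigma(m)$. The same holds for $-m$, so $\ell_{\sigma'}=\ell_\sigma$. Comparing leading coefficients in $\sigma(\phi^*H_m)=\sigma'(\phi^*H_m)$ then gives $\sigma'(x^m)=\sigma(x^m)(1+\varepsilon_m)$, where $\varepsilon_m$ has only negative exponents.

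Suppose that $\sigma'\neq\sigma$. Among the basis vectors choose $m_1$ with $\varepsilon_{m_1}\ne0$ and $\lead\varepsilon_{m_1}$ maximal. Since $m\mapsto1+\varepsilon_m$ is multiplicative, no $\varepsilon_m$ has a larger leading exponent. Writing $\phi^*H_{m_1}=\sum c_mx^m$, we have
\[
0=\sum c_m\,\sigma(x^m)\,\varepsilon_m .
\]
The term $m=m_1$ has a strictly larger leading exponent than all the others. This is a contradiction.
\end{proof}

\subsection{A reference torus}

In this subsection $G$ is adjoint. Choose an ideal triangulation of $X$, with set of triangles $\mathsf F$ and set of edges $\mathsf E$. A point of $\cX$ gives three flags on each triangle.

\subsubsection{Triples of flags}

Choose a reduced word $w_0=s_{i_1}\cdots s_{i_\ell}$. In the simply connected cover of $G$ put
\[
b_j(z)=x_{i_1}(z_1)\dot s_{i_1}\cdots x_{i_j}(z_j)\dot s_{i_j}.
\]
The map $z\mapsto b_\ell(z)B_+$ identifies $\mathbb A^\ell$, over $\Z$, with the flags opposite to $B_+$. The torus $T$ acts on the coordinates $z_j$ by the positive roots.

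Let $v_i$ be a highest weight vector of the $i$th fundamental representation, and let $\Delta_i(g)$ be the coefficient of $v_i$ in $gv_i$. The flag $b_\ell(z)B_+$ is opposite to $B_-$ exactly on the open set $U\subset\mathbb A^\ell$ where $\Delta:=\prod_i\Delta_i(b_\ell(z))$ is non-zero. So $[U/T]$ is the stack of pairwise opposite triples
\[
(B_1,B_2,B_3)=(B_+,\ B_-,\ b_\ell(z)B_+).
\]

Put $A_j=\Delta_{i_j}(b_j(z))$. Each $A_j$ is homogeneous for $T$. We normalize $\dot s_i$ so that $x_i(z)\dot s_iv_i=zv_i+\dot s_iv_i$, and $x_i(z)\dot s_i$ fixes $v_{i'}$ for $i'\ne i$. It follows that
\begin{equation}\label{eq:A}
A_j=z_jA_{j^-}+(\text{a polynomial in }z_1,\dots,z_{j-1}).
\end{equation}
Here $j^-$ is the previous occurrence of the letter $i_j$, and $A_{j^-}=1$ if there is none. Also $\Delta_i(b_\ell(z))=A_j$ for the last occurrence $j$ of $i$.

By \eqref{eq:A}, the set $U^\circ\subset U$ where all $A_j$ are non-zero is a split torus over $\Z$, with coordinates $A_j$. Order the monomials in $z$ lexicographically, with $z_\ell\gg\dots\gg z_1$. Then $A_j$ has leading monomial $z_jz_{j^-}z_{j^{--}}\cdots$, and $\Delta$ has leading monomial $z_1\cdots z_\ell$. Taking leading monomials identifies the characters of $U^\circ$ with the Laurent monomials in $z$, and we use this to order them. In particular the weights of the $A_j$ generate the root lattice, so $T$ acts on $U^\circ$ through a closed embedding $T\to U^\circ$. The functions $z^m\Delta^{-l}$, with $m\in\N^\ell$ and $l\in\N$, show that
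\begin{equation}\label{eq:all}
\begin{gathered}
\text{every character of $U^\circ$ is the leading exponent}\\[-2pt]
\text{of a $T$-homogeneous regular function on $U$.}
\end{gathered}
\end{equation}

\subsubsection{Gluing}

Since $U$ has trivial Picard group over $\Z$, we can choose maps $g_i:U\to G$, for $i\in\Z/3$, with $g_i(z)\cdot(B_+,B_-)=(B_i,B_{i+1})$. For $\tau\in T$ we have $\tau g_i(z)=g_i(\tau z)\kappa_i(\tau,z)$ with $\kappa_i\in T$. A unit on $T\times U$ is a character times a unit on $U$, and $\kappa_i(1,z)=1$. So $\kappa_i$ is a homomorphism $T\to T$ independent of $z$.

Suppose that an edge $e$ glues side $i$ of the triangle $t$ to side $i'$ of the triangle $t'$. The transition maps from $t'$ to $t$ which match the flags are
\begin{equation}\label{eq:glue}
g_{t,i}\,h_e\,\dot w_0\,g_{t',i'}^{-1},\qquad h_e\in T.
\end{equation}
So the open substack of $\cX$ where the flags are opposite along every edge is $[(U^{\mathsf F}\times T^{\mathsf E})/T^{\mathsf F}]$. The group $T^{\mathsf F}$ acts freely, by translations, on the torus $\hat\bT=(U^\circ)^{\mathsf F}\times T^{\mathsf E}$. The quotient
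\[
\bT=\hat\bT/T^{\mathsf F}\subset\cX
\]
is an open substack of $\cX$ and a split torus over $\Z$.

We order the characters of $\hat\bT$, and hence those of $\bT$, as follows. First compare the total height of the exponents of the $h_e$. Then break ties by any total order on the characters of $T^{\mathsf E}$. Finally compare the triangles one after another, using the order above. The \emph{top part} of a Laurent polynomial is the sum of its terms of largest total height.

\begin{proposition}\label{prop:lead}
Over $\C$, every character of $\bT$ is the leading exponent of a regular function on $\cX$.
\end{proposition}

\begin{proof}
\emph{Step 1: spin networks.}
Let $V_\lambda$ be the irreducible representation with highest weight vector $v_\lambda$, and let $\lambda^*=-w_0\lambda$. Choose a dominant weight $\lambda_e$ for each edge. In the notation of \eqref{eq:glue}, put $\lambda_{t,i}=\lambda_e$ and $\lambda_{t',i'}=\lambda_e^*$. Acting in $V_{\lambda_e}$, the transition map is a tensor in $V_{\lambda_{t,i}}\otimes V_{\lambda_{t',i'}}$. Up to a non-zero constant, its top part is
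\begin{equation}\label{eq:rankone}
\lambda_e(h_e)\ g_{t,i}v_{\lambda_{t,i}}\otimes g_{t',i'}v_{\lambda_{t',i'}}.
\end{equation}
Contracting these tensors with invariant trilinear forms $I_t$ gives a regular function on $\cX$. Up to a non-zero constant, its top part is
\begin{equation}\label{eq:top}
\prod_e\lambda_e(h_e)\prod_tI_t\big(g_{t,1}v_{\lambda_{t,1}},\ g_{t,2}v_{\lambda_{t,2}},\ g_{t,3}v_{\lambda_{t,3}}\big),
\end{equation}
provided that this is non-zero. By the Peter--Weyl theorem, the functions $I(g_1v_{\lambda_1},g_2v_{\lambda_2},g_3v_{\lambda_3})$ are exactly the regular functions on $G^3$ which are invariant under $G$ on the left and have weight $(\lambda_1,\lambda_2,\lambda_3)$ under $B_+^3$ on the right.

\emph{Step 2: a unit.}
Let $2\rho$ be the sum of the positive roots. The representation $V_{2\rho}$ is self-dual, and $\delta(g,g')=\langle gv_{2\rho},g'v_{2\rho}\rangle$ vanishes exactly when $gB_+$ and $g'B_+$ are not opposite. Put
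\[
\delta_3(g_1,g_2,g_3)=\delta(g_1,g_2)\,\delta(g_2,g_3)\,\delta(g_3,g_1),\qquad
u=\prod_e(4\rho)(h_e)\prod_t\delta_3(g_{t,1},g_{t,2},g_{t,3}).
\]
Let $\Theta$ be the product, over all punctures, of the traces in $V_{2\rho}$ of the boundary monodromies. The boundary loops together cross each edge twice and turn once at each corner of each triangle. The inverse of a transition map is its transpose for the invariant pairing. So \eqref{eq:rankone} shows that the top part of $\Theta$ is a non-zero multiple of $u$.

On the other hand $\Theta$ is a sum of products of characters of the $t_d$. Each such product is a unit on $\cX$, and so is a monomial on $\bT$. Hence there is a unit $u'$ on $\cX$ with $\lead u'=\lead\Theta=\lead u$.

\emph{Step 3: conclusion.}
Let $\nu=\prod_e\mu_e(h_e)\prod_t\nu_t$ be a character of $\hat\bT$ which is invariant under $T^{\mathsf F}$. Define $\mu_{t,i}$ from the $\mu_e$ as in Step 1. By \eqref{eq:all} choose homogeneous functions $\psi_t$ on $U$ with leading exponents $\nu_t$. Invariance of $\nu$ says that
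\[
\psi_t(\tau z)\prod_i\mu_{t,i}(\kappa_i(\tau))=\psi_t(z).
\]
This is the condition for the formula
\[
\hat\psi_t\big(g\,g_1(z)\beta_1,\ g\,g_2(z)\beta_2,\ g\,g_3(z)\beta_3\big)=\psi_t(z)\prod_i\mu_{t,i}(\beta_i),\qquad g\in G,\ \beta_i\in B_+,
\]
to define a regular function on the open set $\{\delta_3\ne0\}\subset G^3$. For large $l$ every $\hat\psi_t\delta_3^l$ extends to $G^3$, with weights $\mu_{t,i}+4l\rho$. By \eqref{eq:top}, there is then a regular function $H$ on $\cX$ with top part $u^l\prod_e\mu_e(h_e)\prod_t\psi_t$. The regular function $H/u'^{\,l}$ has leading exponent $\nu$.
\end{proof}

\subsection{Volume forms}

Fix an edge of the triangulation joining two distinct punctures. Let $\cX'\subset\cX$ be the open substack where the two flags on this edge are opposite.

\begin{lemma}\label{lem:irred}
Let $G$ and $\Bbbk$ be as in Section \ref{sec:diff}. Then $\cX'_\Bbbk$ is irreducible and meets $f(\cM_\Bbbk)$, and $\cM_\Bbbk\to\Loc_G(X)$ is dominant.
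\end{lemma}

\begin{proof}
Choose standard generators of $\pi_1(S)$ such that $\gamma_1$ and $\gamma_2$ run along the two halves of the edge and around its ends. Write the relation as $\gamma_1\gamma_2\omega=1$. The two opposite flags $B_1,B_2$, the monodromies along the other generators, and the invariant flags at the other punctures range over an irreducible variety. The preimage of $\cX'$ in $\Rep$ is a torsor under the torus $B_1\cap B_2$ over the open subset where $\omega^{-1}\in B_1B_2$. So it is irreducible.

By Lemma \ref{lem:codim}, at a general point of $\cM_\Bbbk$ no puncture is resonant. There the forgetful map $\cX\to\Loc_G(X)$ is \'etale, because $H^*(\partial_d,\fg/\fb)=0$. So $\cM_\Bbbk\to\Loc_G(X)$ is dominant by Theorem \ref{thm:etale}.

As $k\ge3$, the loops $\gamma_1,\gamma_2$ are part of a free basis of $\pi_1(S)$. So their monodromies, for a general point of $\cM_\Bbbk$, form a general pair in $G^2$. The variety of pairs $(g,B)$ with $g\in B$ is irreducible of dimension $\dim G$. In its square, the locus where the two flags are not opposite has smaller dimension, and so does not dominate $G^2$. Hence $f(\cM_\Bbbk)$ meets $\cX'$.
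\end{proof}

Let $G$ be adjoint again. Since $\bT\subset\cX'$ and $f$ is open, the open subscheme $\cM'=f^{-1}(\bT)$ of $\cM_\Z$ has points in every characteristic. Let $\phi:\cM'\to\bT$ be the restriction of $f$.

\begin{proposition}\label{prop:volume}
We have $\phi^*\Omega_\bT=\pm\Omega_\cM$.
\end{proposition}

\begin{proof}
Over $\C$, let $\cX^\circ\subset\cX$ be the open substack where $H^0(\cB)=0$. It contains $\bT$ and $f(\cM)$. On it $H^2(\cB)\cong H^0(\cN)^*$ and $H^2(\cN)\cong H^0(\cB)^*$ both vanish. So $\cX^\circ$ is smooth, and $(t_d)_d:\cX^\circ\to T^k$ is a smooth map with symplectic fibers. Multiply the top power of the fiberwise symplectic form by the pullback of an invariant volume form on $T^k$. This gives a nowhere vanishing algebraic volume form $\Omega$ on $\cX^\circ$.

By Theorem \ref{thm:poisson}, $f^*\Omega$ is given by the same recipe on $\cM$. So it is invariant under translation, and we scale $\Omega$ so that $f^*\Omega=\Omega_\cM$. Since $\Omega$ has no zeros, its restriction to $\bT$ has the form $b\,y^\mu\Omega_\bT$. By Lemma \ref{lem:tori}(1), $\mu=0$.

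Thus $J=\phi^*\Omega_\bT/\Omega_\cM$ is the constant $b^{-1}$ over $\C$. But $J$ is a regular function on the $\Z$-scheme $\cM'$, and by Theorem \ref{thm:etale} it vanishes at no geometric point. As $\cM'$ has points in every characteristic, $b$ is a rational number which is a unit at every prime.
\end{proof}

\subsection{The open immersion}

\begin{theorem}\label{thm:open}
For every connected reductive $G$ and every admissible network, $f:\cM\to\cX$ is an open immersion.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ad} we may assume that $G$ is adjoint. Regular functions on $\cX$ pull back to Laurent polynomials on $\cM$. So Propositions \ref{prop:lead} and \ref{prop:volume} verify the hypotheses of Lemma \ref{lem:tori}(2), and $\phi$ is birational.

The fiber product $\cM\times_\cX\Rep$ is a $G$-bundle over the torus $\cM$, and hence an irreducible variety. It maps to $\Rep$ by an \'etale morphism, whose image is smooth and open. This morphism is birational onto its image, because $\phi$ is birational. By Zariski's main theorem it is an open immersion, and therefore so is $f$.
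\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\begin{corollary}
The charts of any two admissible networks, possibly for different cameral covers, overlap and differ by a birational Poisson transformation. For a general $G$-local system on $X$, each of its $|W|^k$ Borel structures comes from a unique point of $\cM$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:irred}, each chart contains a dense open substack of $\cX'$. By the proof of that lemma, $\cX'$ has the same dimension as $\Loc_G(X)$, and $\cX\setminus\cX'$ does not dominate $\Loc_G(X)$. So $\cX\setminus f(\cM)$ does not dominate it either.
\end{proof}

\section{WKB Networks}\label{sec:wkb}

In this section we prove Theorem \ref{thm:B}. We first recall the WKB construction from \cite[\S\S4.3, 4.5]{IM}.

A point $a\in\cA$ gives a meromorphic $1$-form $\chi_\alpha$ on the cameral cover for each root $\alpha$, depending linearly on $\alpha$. Its zeros are the ramification points $R$. An \emph{$\alpha$-trajectory} is an oriented curve in the complement of $R$ along which $\chi_\alpha$ is positive. The \emph{Stokes curves} are generated by two rules.
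\begin{itemize}
\item The $\alpha$-trajectories leaving a ramification point fixed by $s_\alpha$ are Stokes curves with label $\alpha$.
\item Suppose that Stokes curves whose labels are not all proportional pass through a point. Then for each root $\beta$ in the $\N$-span of these labels, the forward $\beta$-trajectory from the point is a Stokes curve with label $\beta$.
\end{itemize}
We do not count a curve separately if it is contained in another with the same label.

\emph{Condition R} says that no $\chi_\alpha$ has a purely imaginary residue over $D$. It holds on a dense open subset of $\cA$. Fix a coordinate at each $d\in D$. Under condition R, we take the discs defining $S$ to be round discs, free of branch points, in which all trajectories are transverse to the concentric circles. The roots whose trajectories run inwards form a positive system $\Phi_d^+$, and Stokes curves never leave the discs.

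A basic WKB network has finitely many curves outside such discs and no oriented cycles, so it is admissible. Shrinking the discs adds only finitely many curves. This is because inside them all labels are positive, and a new curve has greater height than those which produce it.

\subsection{Finite networks}

\begin{proposition}\label{prop:generic}
For all but countably many $\theta$, the point $e^{i\theta}a$ satisfies condition R and has the following property. If only finitely many Stokes curves meet $S$, then they form an admissible network.
\end{proposition}

\begin{proof}
Outside a countable set of phases we have condition R and the following.
\begin{enumerate}
\item[(a)] The countable group generated by the periods of the $\chi_\alpha$ over $H_1(\tilde X,R)$ contains no non-zero real number.
\item[(b)] No arc is a trajectory for two non-proportional roots.
\end{enumerate}
For (b), note that $\chi_\alpha/\chi_\beta$ is a meromorphic function which does not depend on $\theta$. It is non-constant, as it vanishes at the ramification points fixed by $s_\alpha$. The locus where it is real is a finite graph with analytic edges, and each edge contains an $\alpha$-trajectory for at most two phases.

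A point $x$ on a Stokes curve labelled $\alpha$ is the endpoint of a finite tree of ancestors. This tree is a $1$-chain with coefficients in the root lattice. Its boundary is $\alpha\cdot x$ modulo $R$, and its period is positive. So (a) excludes each of the following.
\begin{itemize}
\item A Stokes curve which runs into $R$.
\item A non-trivial relation $\sum n_i\alpha_i=0$, with $n_i\in\N$, among the labels at a point. Here we add up the corresponding trees.
\item A cycle of edges, each feeding the next. Here we repeat the cycle until it lifts to the cameral cover, and at each joint we attach trees for the other summands of the outgoing label.
\end{itemize}
It also excludes saddle connections of the $\chi_\alpha$. Since these forms have zeros and poles, there are then no closed or recurrent trajectories \cite[\S\S9--11]{St}. So every Stokes curve enters a disc after finite length.

By (b) and analyticity, curves with different labels meet in finitely many points over $S$. Thus we get a finite graph. By the second exclusion, the labels at each joint lie in an open half-space, and so in a positive system. After a small change of radii there are no joints on $\partial S$, and all conditions of Definition \ref{def:network} hold.
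\end{proof}

\subsection{An open set without finite networks}\label{sec:wild}

Let $\fg$ be simple of rank at least two, so that its Coxeter number $h$ is at least $3$. Let $\zeta\in\ft$ be an eigenvector of a Coxeter element with eigenvalue $e^{2\pi i/h}$. Its real and imaginary parts span the Coxeter plane. No root vanishes on this plane. The roots which vanish on a line in it, if any, are $W$-conjugate to a set $\{\pm\alpha_i\}$ of mutually orthogonal simple roots \cite[\S\S3.17--3.18]{Hu}. So $\zeta$ is regular, and
\begin{equation}\label{eq:transverse}
\alpha,\ \beta,\ \alpha+\beta\in\Phi\quad\Longrightarrow\quad\alpha(\zeta)/\beta(\zeta)\notin\mathbb R .
\end{equation}

Choose a non-zero section $q$ of $K^h((h-1)D)$. This is possible in every genus; in genus zero the degree of this bundle is $(h-1)k-2h\ge h-3$. Then $a_0=[\zeta q^{1/h}]$ is a point of $\cA$. The flat metric $|q|^{2/h}$ on $X^c$ has finite area. Let $Z$ be the union of $D$ and the zeros of $q$.

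Let $\Sigma$ be a component of the cameral cover of $a_0$ over $X^c\setminus Z$ on which $\chi_\gamma=\gamma(\zeta)q^{1/h}$. Its completion $\bar\Sigma$ is a compact translation surface, with marked points over $Z$. We multiply $q$ by a phase so that no $\gamma$-trajectory, for any root $\gamma$, joins two marked points. Then every infinite forward trajectory is dense in $\bar\Sigma$ \cite[Theorem 1.8]{MT}.

\begin{theorem}\label{thm:wild}
There is a neighbourhood of $a_0$ in $\cA$ in which no point satisfying condition R has an admissible WKB network.
\end{theorem}

\begin{proof}
Suppose that $a_n\to a_0$, and that each $a_n$ satisfies condition R and has an admissible WKB network on a surface $S_n$. The discriminant of $a_0$ vanishes at each $d\in D$. So branch points of $a_n$ tend to $d$, and the discs removed in $S_n$ shrink to points.

Let $\varrho$ be the flat distance to $Z$, and put $X_n=\{\varrho\ge r_n\}$. We let $r_n\to0$ so slowly that the following hold. We have $X_n\subset S_n$, and the cameral covers of $a_n$ and $a_0$ are identified over $X_n$. The ratios of the forms $\chi_\gamma$ for $a_n$ and $a_0$ tend to $1$ uniformly on $X_n$, together with their first derivatives. Let $\Sigma_n\subset\Sigma$ be the preimage of $X_n$.

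Consider the union of the marked points and the Stokes curves of $a_n$ in $\Sigma_n$ labelled $\gamma$. After passing to a subsequence, these sets have a Hausdorff limit $L_\gamma\subset\bar\Sigma$ for every $\gamma$. It contains the forward $\gamma$-trajectory of each of its unmarked points. Put
\[
\Psi=\{\gamma\in\Phi: L_\gamma=\bar\Sigma\}.
\]

\emph{Step 1: $\Psi$ is closed under addition.}
Let $\alpha,\beta\in\Psi$ with $\alpha+\beta\in\Phi$. By \eqref{eq:transverse} their trajectories are transverse. So for large $n$, curves labelled $\alpha$ and $\beta$ cross arbitrarily near any given point of $\Sigma$. A curve labelled $\alpha+\beta$ leaves the crossing. Hence $\alpha+\beta\in\Psi$.

\emph{Step 2: for large $n$, all labels in $\Sigma_n$ lie in $\Psi$.}
The geodesic curvature of the trajectories of $a_n$ tends to zero uniformly on $\Sigma_n$. So for a fixed small $r_0$ we have $(\varrho^2)''\ge1$ along them, wherever $r_n\le\varrho\le r_0$. A curve entering $\Sigma_n$ through its boundary therefore moves outwards and reaches $\varrho=r_0$ within bounded length.

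Suppose that curves labelled $\gamma$ enter in this way for infinitely many $n$. Then $L_\gamma$ contains a $\gamma$-trajectory issuing from a marked point. This trajectory is infinite, hence dense, so $\gamma\in\Psi$. Thus for large $n$ all entering labels lie in $\Psi$.

Any other edge in $\Sigma_n$ starts at a joint in $\Sigma_n$, and its label is a sum of labels of edges which feed it. A sum of positive roots which is a root can be reordered so that all partial sums are roots \cite[VI.1.6, Proposition 19]{Bo}. So the claim follows from Step 1, by induction along the feeding relation.

\emph{Step 3: $\Psi=\Phi$.}
Suppose not, and fix a large $n$. By Step 1, the subgroup $G_\Psi$ generated by $T$ and the $U_\gamma$, $\gamma\in\Psi$, is a proper closed subgroup. Loops in $\Sigma_n$ generate a subgroup of finite index in $\pi_1(X)$. By Step 2, every non-abelianized local system has monodromy in $G_\Psi$ along these loops. So none of them has Zariski dense monodromy.

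On the other hand, by Lemma \ref{lem:irred} the non-abelianized local systems fill a dense open subset of $\Loc_G(X)$. A very general pair of elements of $G$ generates a Zariski dense subgroup: the first generates a dense subgroup of a maximal torus, and only finitely many closed subgroups contain that torus. This is a contradiction.

\emph{Step 4: an infinite chain.}
Choose roots $\alpha,\beta$ with $\alpha+\beta\in\Phi$, and a small closed disc $Q\subset\Sigma$. We claim that the following holds for large $n$. Every point of $Q$ on a curve labelled $\alpha$ starts a chain of edges, each feeding the next, which passes through a joint and returns to $Q$ with label $\alpha$.

If not, take counterexamples $y_n\to y\in Q$ along a subsequence. From $y$, follow a short $\alpha$-trajectory of $a_0$, then a short $(\alpha+\beta)$-trajectory, and then an $\alpha$-trajectory until it reaches the interior of $Q$. This is possible because the second segment is transverse to the $\alpha$-trajectories, so only countably many of its points have an $\alpha$-trajectory which runs into a marked point.

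By Step 3 and \eqref{eq:transverse}, for large $n$ we can follow this broken path closely in the network of $a_n$, starting at $y_n$. Near the first corner we turn at a crossing with a curve labelled $\beta$, where $\alpha$ feeds $\alpha+\beta$. Near the second we turn at a crossing with a curve labelled $-\beta$, where $\alpha+\beta$ feeds $\alpha$. At all other joints we keep the same label. This contradicts the choice of $y_n$, and proves the claim.

Since $\alpha\in\Psi$, some curve labelled $\alpha$ meets $Q$ for large $n$. Iterating the claim gives an infinite chain of edges, each feeding the next. This is impossible in an admissible network.
\end{proof}

A dense open set of points with basic WKB networks would contain points satisfying condition R in every neighbourhood of $a_0$. So there is no such set, and Theorem \ref{thm:B} follows.

\begin{thebibliography}{99}

\bibitem{BK} M. Bertola and D. Korotkin, \emph{Extended Goldman symplectic structure in Fock--Goncharov coordinates}, J. Differential Geom. \textbf{124} (2023).

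\bibitem{Bo} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{BS} T. Bridgeland and I. Smith, \emph{Quadratic differentials as stability conditions}, Publ. Math. IH\'ES \textbf{121} (2015).

\bibitem{CN} R. Casals and Y. J. Nho, \emph{Spectral networks and Betti Lagrangians}, arXiv:2504.08144.

\bibitem{DV} T. Dimofte and R. van der Veen, \emph{A spectral perspective on Neumann--Zagier}, arXiv:1403.5215.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

\bibitem{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e \textbf{14} (2013).

\bibitem{GMNwkb} D. Gaiotto, G. Moore and A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. \textbf{234} (2013).

\bibitem{GMNsnakes} D. Gaiotto, G. Moore and A. Neitzke, \emph{Spectral networks and snakes}, Ann. Henri Poincar\'e \textbf{15} (2014).

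\bibitem{wild} D. Galakhov, P. Longhi, T. Mainiero, G. Moore and A. Neitzke, \emph{Wild wall crossing and BPS giants}, J. High Energy Phys. (2013), no. 11.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, arXiv:1309.2573.

\bibitem{HN} L. Hollands and A. Neitzke, \emph{Spectral networks and Fenchel--Nielsen coordinates}, Lett. Math. Phys. \textbf{106} (2016).

\bibitem{HM} J. Horn and M. M\"oller, \emph{Betti abelianization for closed surfaces}, with an appendix joint with E. Rogozinnikov, arXiv:2612.19268.

\bibitem{Hu} J. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{IM} M. Ionita and B. Morrissey, \emph{Spectral networks and non-abelianization}, arXiv:2103.12285.

\bibitem{JT} X. Jin and D. Treumann, \emph{Brane structures in microlocal sheaf theory}, arXiv:1704.04291.

\bibitem{KT} O. Kidwai and G. Tahar, \emph{Spectral networks, finite webs, and the $T_3$ cubic differential}, arXiv:2610.23752.

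\bibitem{survey} C. Kineider, G. Kydonakis, E. Rogozinnikov, V. Tatitscheff and A. Thomas, \emph{Spectral networks: bridging higher-rank Teichm\"uller theory and BPS states}, arXiv:2412.03588.

\bibitem{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{Ku} T. Kuwagaki, \emph{On the generic existence of WKB spectral networks/Stokes graphs}, arXiv:2408.05399.

\bibitem{Mac} S. MacLane, \emph{The universality of formal power series fields}, Bull. Amer. Math. Soc. \textbf{45} (1939).

\bibitem{Ma} C. Manon, \emph{Newton--Okounkov polyhedra for character varieties and configuration spaces}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{MT} H. Masur and S. Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of dynamical systems, Vol. 1A, North-Holland, 2002.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

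\bibitem{St} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
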